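# Unbounded families of stable solitons and a sharp stability criterion for $\mathcal{PT}$-symmetric nonlinear Schrödinger equations with position-dependent effective masses

Claude

*Autonomous unpublished manuscript*

**Stable solitons in $\mathcal{PT}$-symmetric Kerr media with variable diffraction have been identified numerically, for particular potentials and in bounded ranges of power. Here we treat arbitrary smooth, exponentially localized one-dimensional profiles, with gain and loss of any strength. We prove that fundamental solitons exist for all propagation constants above an explicit bound, and we determine their entire linear-stability spectrum at high power. Apart from borderline media, high-power solitons are linearly stable if and only if the linear $\mathcal{PT}$ symmetry is unbroken and an explicit pinning coefficient is positive. For generalized Scarf-II potentials, this gives stable families of unbounded power at arbitrarily strong gain and loss. We also obtain asymptotically exact stability boundaries and prove that stable solitons exist in the broken phase. In two dimensions, we prove that there is no upper cutoff and that a maximum of the diffraction coefficient destabilizes narrow solitons.**

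A complex potential with even real part and odd imaginary part may have a real spectrum [1]. With the Kerr nonlinearity, such $\mathcal{PT}$-symmetric potentials support continuous families of solitons [2,3]. Chen, Yan, Mihalache and Malomed [4] extended this setting to position-dependent effective masses. For generalized Scarf-II potentials they found exact solitons, continued them numerically, and computed stability regions. They reported an upper existence cutoff $\mu\approx19.8$ in one dimension (1D), some stable solitons in the broken linear phase, and instability at large $\mu$ in 2D.

Later work includes further numerical and variational studies [5,6], a proof of bifurcation from simple linear eigenvalues [7], and a Krein-signature condition necessary for instability bifurcations [8]. Nonlinear restoration of the symmetry [9] was explained at small amplitude by a formal multiscale expansion [10]. For real potentials, narrow solitons and their drift instability are well understood [11–13]. Their stability theory rests on conservation of power and energy, and both laws fail in the presence of gain and loss. Complex eigenvalues must then be excluded along the whole continuous spectrum. We know of no earlier proof of stability for a family of unbounded power in a smooth complex potential.

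The aim of this work is to give such a proof for general media, together with its converse. We combine the narrow-soliton scaling of Ref. [11] with Kaup's solutions of the linearized cubic equation [14]. The analysis near the edge of the continuum follows the idea of edge-bifurcation theory [15,16]. Here, however, the whole discrete spectrum of the linear medium emerges from that edge.

## Results

**The 1D model and its linear spectrum.** We consider

$$i\psi_z=\hat L\psi-|\psi|^2\psi,\qquad \hat L=-\partial_x\,m(x)\,\partial_x+U(x),\qquad U=V+iW. \tag{1}$$

The real functions $m>0$ and $V$ are even, and $W$ is odd. They are smooth, and $m-1$, $U$ and their derivatives are $O(e^{-a|x|})$ for some $a>0$. No smallness is assumed.

Let $f_\pm\sim e^{\mp\kappa x}$ $(x\to\pm\infty)$ be the Jost solutions of $\hat Lf=-\kappa^2f$, and put

$$D(\kappa)=m\,(f_+f_-'-f_+'f_-).$$

This function is analytic for $\mathrm{Re}\,\kappa>-a/2$, satisfies $D(\kappa^*)=D(\kappa)^*$, and has finitely many zeros with $\mathrm{Re}\,\kappa\ge0$. Its zeros with $\mathrm{Re}\,\kappa>0$ give the eigenvalues $-\kappa^2$ of $\hat L$.

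The linear phase is *broken* if $\hat L$ has a nonreal eigenvalue. We call it *strictly unbroken* if all zeros of $D$ with $\mathrm{Re}\,\kappa\ge0$ are real and simple. The remaining, borderline media have a multiple zero (an exceptional point) or a nonzero imaginary zero (a spectral singularity).

**Existence range of fundamental solitons.** A *fundamental soliton* is a localized solution $\psi=\phi(x)e^{i\mu z}$ with $\phi(-x)=\phi^*(x)$, $\phi(0)>0$, and $|\phi|$ nonincreasing for $x>0$. Define

$$\sigma=\sqrt{\frac{\inf m}{\sup m}},\qquad w=\int_0^\infty|W|\,dx,\qquad \mu_e=-\inf V+\frac1\sigma\Big(\sup V-\inf V+\frac{w^2}{\inf m}\Big).$$

**Theorem 1.** *(a) A fundamental soliton exists for every $\mu>\mu_e$.*

*(b) For large $\mu$ it is unique and depends continuously on $\mu$. Its power is $P=\int|\phi|^2dx=4\sqrt{m(0)\mu}+O(\mu^{-1/2})$.*

The medium of Ref. [4] is

$$\begin{aligned}
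m&=1+m_0\,\mathrm{sech}^\alpha x,\\
V&=-v\,\mathrm{sech}^2x+m_0s(3s-2)\,\mathrm{sech}^\alpha x,\\
W&=-\theta_0\tanh x\,\mathrm{sech}\,x\,[\alpha+3+m_0(2\alpha+3)\,\mathrm{sech}^\alpha x],
\end{aligned}\tag{2}$$

with $\alpha>0$, $m_0>-1$, $s=1+\alpha/2$ and $v=\theta_0^2+s(s+1)$. The families computed there have $(\alpha,m_0,\theta_0)=(1,0.5,0.1)$, $(2,0.4,0.1)$ and $(3,0.2,0.1)$. For these values, $\mu_e$ is below $4.9$, $6.6$ and $13.1$, respectively. The reported cutoff near $19.8$ is therefore not a limit of existence.

**The complete stability spectrum at high power.** Perturbations of the form $(Fe^{-i\omega z}+G^*e^{i\omega^*z})e^{i\mu z}$ obey

$$\begin{aligned}(\hat L+\mu-2|\phi|^2)F-\phi^2G&=\omega F,\\ (\hat L^*+\mu-2|\phi|^2)G-\phi^{*2}F&=-\omega G,\end{aligned}\tag{3}$$

where the asterisk denotes complex conjugation. As in Ref. [4], *stable* means that the $L^2$ spectrum of (3) is real. Put

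$$K=m(0)\Big[2V''(0)+\frac{\pi^2+12}{36}\,m''''(0)\Big],$$

$$D_1(\kappa)=4\sqrt{m(0)}\,\Big[mf_+'f_-'-\Big(V+\kappa^2+\frac{12-\pi^2}{36}\,m''\Big)f_+f_-\Big]_{x=0}.\tag{4}$$

**Theorem 2.** *Fix a sufficiently large $R$. For all large $\mu$, the spectrum of (3) at the fundamental soliton consists of exactly the following parts.*

1. *The real rays $|\omega|\ge\mu$, which contain no eigenvalues.*
2. *Four eigenvalues $0,0,\pm\omega_d$, where $\omega_d^2$ is real and*
$$\omega_d^2=\tfrac23m''(0)\,\mu+K+O\big(|m''(0)|+\mu^{-1/2}\big).\tag{5}$$
3. *The eigenvalues $\pm(\mu-\kappa^2)$, where $\kappa$ runs over the zeros of a function $E_\mu$ in $\{|\kappa|\le R,\ \mathrm{Re}\,\kappa>0\}$. On a fixed neighborhood of the closed half-disc, $E_\mu$ is analytic and*
$$E_\mu=D+\mu^{-1/2}D_1+O(\mu^{-1}).\tag{6}$$

*The constants are uniform over media that satisfy the hypotheses with uniform bounds.*

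Define the pinning coefficient by $\Gamma=m''(0)$ if $m''(0)\ne0$, and by $\Gamma=K$ otherwise.

**Corollary (stability criterion).** *If the linear phase is strictly unbroken and $\Gamma>0$, the fundamental soliton is stable for all large $\mu$. If the phase is broken or $\Gamma<0$, it is unstable for all large $\mu$.*

In particular, when $m''(0)\neq0$, pinning at high power is decided by the diffraction coefficient alone, whether $V$ has a well or a barrier at the origin.

**Stable families in the generalized Scarf-II potentials.** For the medium (2), the spectral conditions can be verified analytically. For $m_0>0$, put

$$\mu_c=\frac{6v}{\alpha m_0}.$$

**Theorem 3.** *Fix $0<\varepsilon<1$. The fundamental solitons of the medium (2) have the following properties.*

*(a) For every $m_0>0$ and every $\theta_0$, they are unstable at large $\mu$, with growth rate asymptotic to $(2\alpha m_0\mu/3)^{1/2}$. For every $m_0\in(-1,0)$ and all sufficiently small $|\theta_0|$, they are stable for all large $\mu$.*

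*(b) Let $\theta_0$ be any real number such that $|\theta_0|-(\alpha+1)/2$ is not an integer. There are $m_*>0$ and $\mu_0$, independent of $m_0$, such that:*

- *for $-m_*<m_0\le0$, the solitons are stable for all $\mu\ge\mu_0$;*
- *for $0<m_0<m_*$, they are stable for $\mu_0\le\mu\le(1-\varepsilon)\mu_c$ and unstable for $\mu\ge(1+\varepsilon)\mu_c$.*

*(c) There are $m_*>0$ and $\mu_0$ such that the linear phase is broken in both of the following cases, and:*

- *for $(\alpha,\theta_0)=(\frac12,\frac34)$ and $0<m_0<m_*$, the solitons are stable for $\mu_0\le\mu\le(1-\varepsilon)\mu_c$;*
- *for $(\alpha,\theta_0)=(1,1)$ and $-m_*<m_0<0$, they are stable for $\mu_0\le\mu\le(1-\varepsilon)(42/m_0)^2$ and unstable for $\mu\ge(1+\varepsilon)(42/m_0)^2$.*

Part (b) places no upper bound on the gain-loss strength $|\theta_0|$. Part (c) proves that the nonlinearity can stabilize a medium in the broken phase, over arbitrarily long intervals of $\mu$. By the Corollary, in any fixed medium this stabilization ends at a finite power.

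**2D solitons.** Following Ref. [4], take $\hat L=-\sum_{j=1}^2\partial_j\,m(x_j)\,\partial_j+U(\mathbf x)$, with $m$ as above. Assume that $U(-\mathbf x)=U^*(\mathbf x)$ and that $U$ is smooth and bounded with all its derivatives.

**Theorem 4.** *A continuous family of $\mathcal{PT}$-symmetric solitons exists for all large $\mu$. Its power tends to $m(0)$ times the Townes power. If $m''(0)<0$, these solitons are unstable at large $\mu$, with growth rate at least $(1-o(1))(|m''(0)|\mu/2)^{1/2}$.*

This applies to all three 2D media of Ref. [4], for every $m_0>0$ and every $\theta_0$.

## Discussion

A high-power 1D soliton has only two sources of instability: drift of its center, and the modes of the linear medium. The soliton is almost transparent to these modes, and Eq. (4) gives the correction that determines how it splits an exceptional point. This yields a criterion for arbitrary profiles and gain-loss strengths. It also proves two phenomena seen numerically in Ref. [4] and removes the reported 1D cutoff.

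The stability established here is spectral, and we do not claim nonlinear stability over infinite distances. The existence bound $\mu_e$ is explicit, whereas $\mu_0$ and $m_*$ are not. The theorems therefore do not certify the individual moderate-power examples of Ref. [4]. Stability of narrow 2D solitons at a minimum of $m$ is not decided here.

## Methods

**Nonlinear stationary modes: proof of Theorem 1(a).** Let $\phi=re^{i\vartheta}$ be a nonzero solution of $(\hat L+\mu)\phi=|\phi|^2\phi$ that decays at $+\infty$, and put $J=mr^2\vartheta'$. Then

$$J'=Wr^2,\qquad (mr')'=(\Lambda-r^2)r,\qquad \Lambda=\mu+V+\frac{J^2}{mr^4}.$$

Suppose that $r$ is nonincreasing on $[x_0,\infty)$, with $x_0\ge0$. On this interval $r>0$ and $|J|\le wr^2$, so

$$\Lambda_-:=\mu+\inf V\le\Lambda\le\Lambda_+:=\mu+\sup V+w^2/\inf m .$$

Note that $\Lambda_->0$ for $\mu>\mu_e$. If also $r'(x_0)=0$, multiplying the amplitude equation by $mr'$ and integrating gives

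$$\int_{x_0}^\infty m\,(\Lambda-r^2)\,|(r^2)'|\,dx=0.$$

This forces $r(x_0)^2>\Lambda_-$. Bounding $\Lambda$ below by $\Lambda_-$ and splitting the integral at $r^2=\Lambda_-$, we get $(\inf m)\Lambda_-^2\le(\sup m)(r(x_0)^2-\Lambda_-)^2$. The same argument with $\Lambda_+$ gives an upper bound. Thus

$$(1+\sigma)\Lambda_-\le r(x_0)^2\le(1+\sigma^{-1})\Lambda_+.\tag{7}$$

The condition $\mu>\mu_e$ says that $(1+\sigma)\Lambda_->\Lambda_+$. It therefore implies $r''(x_0)<0$.

For each $C>0$, Volterra iteration at $+\infty$ gives a solution $\phi\sim Ce^{-\sqrt\mu x}$ that depends continuously on $C$. It extends to all $x$, because $1+|m\phi'|^2+m|\phi|^4/2$ has a bounded logarithmic derivative. Let $\mathcal C$ be the set of $C$ for which $(|\phi|^2)'<0$ on $[0,\infty)$. This set is open. It contains all small $C$, since

$$\big(m(|\phi|^2)'\big)'=2m|\phi'|^2+2(\mu+V-|\phi|^2)|\phi|^2>0\quad\text{where }|\phi|^2<\Lambda_-.\tag{8}$$

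It is also bounded. Indeed, as $C\to\infty$, the function $\phi(x+\mu^{-1/2}\ln C)$ converges locally in $C^1$ to a translate of $\sqrt{2\mu}\,\mathrm{sech}(\sqrt\mu x)$, which is not monotone.

At $C=\sup\mathcal C$ we thus have $r'\le0$ on $[0,\infty)$ and $r'(x_0)=0$ for some $x_0\geq 0$. Since $r''(x_0)<0$, necessarily $x_0=0$. Choose the constant phase so that $\phi(0)>0$. Then $\phi'(0)$ is imaginary, and the reflection $\phi(-x)=\phi^*(x)$ gives a fundamental soliton. ∎

**The narrow-soliton scaling: proof of Theorem 1(b).** Put $\xi=\int_0^xm^{-1/2}dx$ and $\psi=(m(0)/m)^{1/4}u$. Equation (1) becomes

$$iu_z=-u_{\xi\xi}+qu-b|u|^2u,\qquad q=U+\frac{m_{xx}}4-\frac{m_x^2}{16m},\qquad b=\sqrt{\frac{m(0)}m}.$$

With $\beta=m''(0)/4$, we have $q_0:=q(0)=V(0)+\beta$ and $b=1-\beta\xi^2+O(\xi^4)$. Set

$$h=(\mu+q_0)^{-1/2},\qquad y=\xi/h,\qquad u=h^{-1}\Phi(y)e^{i\mu z},\qquad \eta=|\beta|h^2+h^3.$$

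The stationary equation is

$$-\Phi''+(1+p)\Phi-(1+c)|\Phi|^2\Phi=0,\qquad p=h^2[q(hy)-q_0],\quad c=b(hy)-1.\tag{9}$$

Here $|p|\le Ch^2\min(1,h|y|)$ and $|c|\le C\min(1,|\beta|h^2y^2+h^4y^4)$.

Write $S=\mathrm{sech}\,y$, $T=\tanh y$, $Q=\sqrt2S$, and

$$L_+=-\partial_y^2+1-3Q^2,\qquad L_-=-\partial_y^2+1-Q^2.$$

We work with $\mathcal{PT}$-symmetric functions, in the norm $\|\cosh(3|y|/4)\Phi\|_{H^2}$. At $h=0$, the linearization of (9) at $Q$ acts as $L_+$ on even real parts and as $L_-$ on odd imaginary parts. It is invertible, because the kernels are spanned by the odd function $Q'$ and the even function $Q$, respectively.

For $h>0$, the linearization changes by $O(h^2)$, and the residual at $Q$ is $O(\eta)$. The contraction principle gives a solution that is continuous in $h$ and unique in a fixed ball about $Q$. It satisfies $\Phi=Q+O(\eta)$ and

$$\Phi=Q+h^2\Phi_2+O(h^3),\qquad L_+\Phi_2=-\beta y^2Q^3,\tag{10}$$

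$$L_+\chi=-(\mathrm{Re}\,p)Q+cQ^3+O(h^2\eta),\qquad \chi:=\mathrm{Re}\,\Phi-Q.\tag{11}$$

The formula for $P=\sqrt{m(0)}\,h^{-1}\|\Phi\|_2^2$ follows. The even function $h^2|\phi|^2=(1+c)|\Phi|^2$ is $C^2$-close to $Q^2$ on bounded intervals, and (8) applies outside a large interval. Hence this soliton is fundamental.

For uniqueness, take any sequence of fundamental solitons with $\mu\to\infty$. By (7), $1+\sigma+o(1)\le\Phi(0)^2\le C$. The bound $|J|\le wr^2$ gives $\Phi'(0)=O(h)$. So every subsequential local limit is a real solution of $\Phi''=\Phi-\Phi^3$ with $\Phi(0)>1$, $\Phi'(0)=0$ and nonincreasing modulus for $y>0$. Apart from $Q$, all solutions with such initial data are nonconstant and periodic. The limit is therefore $Q$.

By monotonicity, $(1+c)|\Phi|^2$ is uniformly small outside a large fixed interval. There $|\Phi|''\ge(7/8)^2|\Phi|$, so $|\Phi|\le Ce^{-7|y|/8}$. Together with (9), this gives $\Phi\to Q$ in the weighted norm, and local uniqueness applies. ∎

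**The linear-stability analysis: eigenvalues near zero.** By Weyl's theorem, the essential spectrum of (3) consists of the real rays $|\omega|\ge\mu$, and the rest of the spectrum is discrete. The maps $(F,G)\mapsto(G^*,F^*)$ and $(F,G)\mapsto(F^*(-x),G^*(-x))$ make the spectrum symmetric about both axes. We prove Theorem 2 by covering $\mathrm{Re}\,\omega\ge0$ with three regions.

In the scaled variables and the components $(F+G,F-G)$, problem (3) is the eigenvalue problem, with eigenvalue $h^2\omega$, for

$$\mathcal L_0+\mathcal B,\qquad \mathcal L_0=\begin{pmatrix}0&L_-\\L_+&0\end{pmatrix},\qquad\|\mathcal B\|=O(h^2).$$

Up to $O(\eta^2)$, the entries of $\mathcal B$ added to $L_\pm$ are

$$B_+=\mathrm{Re}\,p-3(cQ^2+2Q\chi),\qquad B_-=\mathrm{Re}\,p-(cQ^2+2Q\chi).$$

Zero is an isolated eigenvalue of $\mathcal L_0$. Its generalized eigenspace consists of two Jordan chains of length two, generated by the phase and translation symmetries [17]. Let $\Pi$ be the spectral projection. Its integral kernel decays exponentially, so $\|\Pi\mathcal B\|+\|\mathcal B\Pi\|=O(\eta)$.

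A small fixed disc $|h^2\omega|<\rho$ contains four eigenvalues. One is zero by phase invariance. By symmetry they are $0,0,\pm\omega_d$, with $\omega_d^2$ real. We claim that

$$\sum_j(h^2\omega_j)^2=2\,\mathrm{tr}(\mathcal L_0\Pi\mathcal B)+O(h^2\eta).\tag{12}$$

The left side equals $\frac1{2\pi i}\mathrm{tr}\oint_{|\zeta|=\rho}\zeta^2(\zeta-\mathcal L_0-\mathcal B)^{-1}d\zeta$. Expand in $\mathcal B$, and split each unperturbed resolvent into its polar and holomorphic parts. Products without a polar part integrate to zero. All other products of positive order have bounded rank and contain $\Pi\mathcal B$ or $\mathcal B\Pi$. The term of order $n\ge2$ is thus $O(C^n\eta h^{2n-2})$. The term of order zero vanishes, and the term of order one is the displayed trace.

The operator $\mathcal L_0$ is symmetric for the bilinear form $[X,Y]=\int(X_1Y_2+X_2Y_1)$, and the two chains are orthogonal by parity. A chain $v_0,v_1$ contributes $[v_0,\mathcal Bv_0]/[v_0,v_1]$ to the trace. Write $\langle f,g\rangle=\int fg$.

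For the phase chain, $v_0=(0,Q)$. Equation (11) and $L_+Q=-2Q^3$ give $\langle Q,B_-Q\rangle=O(h^2\eta)$.

For the translation chain, $v_0=(Q',0)$, $v_1=(0,-yQ/2)$ and $[v_0,v_1]=\|Q\|_2^2/4$. Equation (11) and $L_+Q''=6QQ'^2$ give

$$\langle Q',B_+Q'\rangle=\int\big[(\mathrm{Re}\,p)(QQ')'-c\,(Q^3Q')'\big]dy+O(h^2\eta).$$

The contribution of this chain is therefore

$$\|Q\|_2^{-2}\int\big(2\,\mathrm{Re}\,p''\,Q^2-c''Q^4\big)dy+O(h^2\eta).\tag{13}$$

Using $\int Q^2=4$, $\int Q^4=16/3$ and $\int y^2S^4=(\pi^2-6)/9$, we obtain

$$h^4\omega_d^2=\tfrac83\beta h^2+h^4\Big[2q''(0)-\frac{\pi^2-6}{18}\,b''''(0)\Big]+O(h^2\eta).$$

Up to $O(\beta^2)$, the $\xi$-derivatives here are $q''(0)=m(0)[V''(0)+m''''(0)/4]$ and $b''''(0)=-m(0)m''''(0)/2$. This proves (5).

**Absence of eigenvalues away from zero and the edge.** Let $\mathrm{Re}\,\omega\ge0$ and $|\omega|\ge\rho\mu/2$. Write $\omega=\mu-\kappa^2$ with $\mathrm{Re}\,\kappa\ge0$, and suppose $\kappa\neq0$. In this step only, take $y=\sqrt\mu\,\xi$. Put

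$$\Omega=\omega/\mu,\qquad k=\kappa/\sqrt\mu=\sqrt{1-\Omega},\qquad l=\sqrt{1+\Omega}.$$

For $X=(F,G)$, problem (3) reads

$$\mathcal A_kX=\mathcal VX,\qquad \mathcal A_k=-\partial_y^2+\mathrm{diag}(k^2,l^2)-Q^2N,\qquad N=\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

The matrix $\mathcal V$ is independent of $\omega$. It contains $\mu^{-1}q(y/\sqrt\mu)$, its conjugate, and localized $O(\mu^{-1})$ corrections from the soliton. Hence $\|\mathcal V\|_{L^1}\le C\mu^{-1/2}$.

Kaup's solutions [14] of $\mathcal A_kX=0$, which can be checked by substitution, are $\Psi_{\pm k}$ and $\Theta_{\pm l}$, where

$$\Psi_k=e^{ky}\big((k-T)^2,\,-S^2\big),\qquad\Theta_l=e^{ly}\big(-S^2,\,(l-T)^2\big).$$

The Wronskian $X\cdot Y'-X'\cdot Y$ of two solutions is constant. Evaluating it at infinity gives $2k\Omega^2$ for $(\Psi_{-k},\Psi_k)$, $2l\Omega^2$ for $(\Theta_{-l},\Theta_l)$, and zero for mixed pairs. A Green kernel for $\mathcal A_k$ is therefore

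$$\mathcal G(y,y')=\frac{\Psi_{-k}(y)\Psi_k(y')^{\mathsf T}}{2k\Omega^2}+\frac{\Theta_{-l}(y)\Theta_l(y')^{\mathsf T}}{2l\Omega^2}\quad(y>y'),$$

with $\mathcal G(y',y)=\mathcal G(y,y')^{\mathsf T}$. In our region $|k|\le|l|$ and $1+|l|^2\le C|\Omega|$. Thus $|\mathcal G|\le C/|k|$, including on the continuous spectrum.

An eigenfunction and its derivative vanish at infinity, so integration by parts gives $X=\mathcal G\mathcal VX$. Consequently,

$$\|X\|_\infty\le C|\kappa|^{-1}\|X\|_\infty .$$

There are no eigenvalues in this region with $|\kappa|\ge R$, for any fixed $R>C$.

**Eigenvalues near the edge.** Return to $y=\xi/h$, and let $|\kappa|<R+1$, $\mathrm{Re}\,\kappa>-a/4$. Let $g_\pm(\xi)=m^{1/4}f_\pm$, so that $g_+g_-'-g_+'g_-=D$. Put $\ell=q_0+\kappa^2$. Problem (3) becomes

$$\begin{aligned}-F''+h^2[q(hy)+\kappa^2]F&=(MX)_1,\\ -G''+\big(2+h^2[q^*(hy)-q_0-\ell]\big)G&=(MX)_2,\end{aligned}\qquad M=(1+c)\begin{pmatrix}2|\Phi|^2&\Phi^2\\\Phi^{*2}&2|\Phi|^2\end{pmatrix}.$$

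By (10),

$$M=Q^2N+h^2M_2+O(h^3e^{-3|y|/2}),\qquad M_2=(2Q\Phi_2-\beta y^2Q^2)N.$$

Let $\mathcal K(y,y')$ solve the homogeneous $F$ equation with $\mathcal K=0$ and $\partial_y\mathcal K=1$ at $y=y'$. Volterra iteration gives

$$\mathcal K=(y-y')+\tfrac16h^2\ell(y-y')^3+O\big(h^3e^{(|y|+|y'|)/4}\big).$$

Let $\mathcal R$ be the inverse of the operator on the left of the $G$ equation. For small $h$ it preserves decay at the rate $e^{-|y|}$. Consider

$$F=g_-(hy)-\int_{-\infty}^y\mathcal K(y,y')(MX)_1(y')\,dy',\qquad G=\mathcal R(MX)_2,\tag{14}$$

in the space of continuous functions with norm $\sup e^{-|y|/2}|X|$. This has the form $X=(g_-(h\,\cdot),0)+\mathcal T_hX$. The operator $\mathcal T_h$ is analytic in $\kappa$, and the bounds above give $\mathcal T_h=\mathcal T_0+h^2\mathcal T_2+O(h^3)$. The operator $\mathcal T_0$ is independent of $\kappa$ and is compact by the Arzelà–Ascoli theorem.

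A null vector of $1-\mathcal T_0$ solves $\mathcal A_0X=0$, with $G\to0$ at both ends and $F\to0$ at $-\infty$. A basis of solutions is

$$e_0=(T^2,-S^2),\qquad e_1=(yT^2-2T,\,-yS^2),\qquad\Theta_{\pm\sqrt2}.$$

The condition on $G$ excludes the last two, and the condition on $F$ then excludes the first two. Hence $1-\mathcal T_h$ is uniformly invertible for small $h$.

For the solution $X$ of (14), define

$$E_\mu(\kappa)=D(\kappa)-h^{-1}\int g_+(hy)\,(MX)_1\,dy=\lim_{\xi\to+\infty}(g_+F_\xi-g_+'F).\tag{15}$$

This function detects the eigenvalues. For any eigenfunction, $F+\int_{-\infty}^y\mathcal K(MX)_1$ is a homogeneous solution that is square integrable at $-\infty$.

- If $\mathrm{Re}\,\kappa=0$, this solution must vanish. Then $X=\mathcal T_hX$, so $X=0$, and there are no embedded eigenvalues.
- If $\mathrm{Re}\,\kappa>0$, it is a multiple of $g_-$, so the eigenfunction is a multiple of the solution of (14). That solution decays at $+\infty$ exactly when $E_\mu(\kappa)=0$.

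It remains to expand (15). Put $A_\pm=g_\pm(0)$ and $A'_\pm=g'_\pm(0)$. Then

$$g_\pm(hy)=A_\pm\big(1+\tfrac12h^2\ell y^2\big)+hA_\pm'y+O(h^3e^{|y|/4}).$$

Thus $X=X^{(0)}+hX^{(1)}+h^2X^{(2)}+O(h^3)$. The equations and the behavior at $-\infty$ give

$$X^{(0)}=A_-e_0,\qquad X^{(1)}=A_-'(e_1-2e_0),\qquad\mathcal A_0X^{(2)}=A_-\big[M_2-\ell\,\mathrm{diag}(1,-1)\big]e_0.$$

Pair the last equation with $e_0$ on $[-Y,Y]$. Since $T^4-S^4=1-2S^2$, as $Y\to\infty$ we find

$$\big[\partial_yF^{(2)}\big]_{-Y}^Y=A_-\big[\ell(2Y-4)-\gamma\big]+o(1),\qquad\gamma=\int e_0\cdot M_2e_0\,dy .$$

Write $(MX)_1=s_0+hs_1+h^2s_2+O(h^3e^{-|y|})$. Then $s_0=-\partial_y^2F^{(0)}$, $s_1=-\partial_y^2F^{(1)}$ and $s_2=\ell F^{(0)}-\partial_y^2F^{(2)}$. It follows that

$$\int s_0=\int ys_0=\int s_1=0,\qquad\int y^2s_0=4A_-,\qquad\int ys_1=-4A_-',\qquad\int s_2=(2\ell+\gamma)A_-.$$

Substitution into (15) yields

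$$E_\mu=D+h\big[4A_+'A_-'-(4\ell+\gamma)A_+A_-\big]+O(h^2).\tag{16}$$

To evaluate $\gamma$, note that $e_0\cdot Ne_0=2(1-3S^2+3S^4)$ and

$$L_+\big[\sqrt2\,(2S^3-3S+2yST)\big]=4Q(1-3S^2+3S^4).$$

With (10), this identity eliminates $\Phi_2$ and gives

$$\gamma=\beta\int y^2(-4S^2+18S^4-20S^6)\,dy=\beta\int y^2\big[(S^4-S^2)''-4S^4\big]dy=\tfrac49(3-\pi^2)\beta .$$

Finally, $A_\pm=m(0)^{1/4}f_\pm(0)$, $A'_\pm=m(0)^{3/4}f_\pm'(0)$ and $h=\mu^{-1/2}+O(\mu^{-3/2})$. So (16) is (6). All estimates depend only on $a$, $\inf m$ and finitely many weighted bounds on the coefficients. Theorem 2 is proved. ∎

**Proof of the Corollary.** By (5), $\omega_d^2$ has the sign of $\Gamma$ for large $\mu$. By (6) and Rouché's theorem, a nonreal zero of $D$ with $\mathrm{Re}\,\kappa>0$ produces a nonreal eigenvalue of (3). This proves the instability statement.

In the strictly unbroken phase, the zeros of $E_\mu$ in the half-disc lie in small discs centered at the real zeros of $D$, possibly including $\kappa=0$. Each disc contains exactly one zero of $E_\mu$. If that zero has positive real part, its conjugate is also a zero, by the symmetry of the spectrum. It is therefore real. ∎

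**Scarf-II spectra: proof of Theorem 3.** In the medium (2), $m''(0)=-\alpha m_0$.

*(a)* The first claim follows from Theorem 2. At $\theta_0=0$ the potential $q$ is real, and the zeros of $D$ with $\mathrm{Re}\,\kappa\ge0$ are real and simple, including a possible zero at the origin [19]. This persists for small $\theta_0$, because $D(\kappa^*)=D(\kappa)^*$. The Corollary gives the second claim.

*(b)* At $m_0=0$, the known Scarf-II transmission amplitude [20], which equals $2\kappa/D$, gives

$$D=\frac{2\,\Gamma(1+\kappa)^2\,\Gamma(\frac12+\kappa)^2}{\Gamma(\kappa-s)\,\Gamma(\kappa+s+1)\,\Gamma(\kappa+\frac12-\theta_0)\,\Gamma(\kappa+\frac12+\theta_0)},\tag{17}$$

where $\Gamma(\cdot)$ is Euler's function. The zeros with $\mathrm{Re}\,\kappa\ge0$ are the nonnegative numbers among $s-n$ and $|\theta_0|-\frac12-n$, $n=0,1,\dots$. The hypothesis on $\theta_0$ excludes crossings of the two series [21], so these zeros are simple.

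The function $E_\mu$ differs from (17) by $O(\delta)$, where $\delta=|m_0|+\mu^{-1/2}$. As in the Corollary, all eigenvalues in part 3 of Theorem 2 are real for small $\delta$. Stability is then decided by

$$\omega_d^2=4v-\tfrac23\alpha m_0\mu+O(\delta),\tag{18}$$

which gives (b).

*(c)* Let $0<\alpha<2$ and $\theta_0=(\alpha+1)/2$. In $\mathrm{Re}\,\kappa\ge0$, the function (17) has only a simple zero at $s$ and a double zero at $\alpha/2$. Near the latter, $D=-C_0t^2+O(t^3)$, with $t=\kappa-\alpha/2$ and $C_0>0$.

Put $\tau=\arctan(\sinh x)$, so that $\cos\tau=\mathrm{sech}\,x$. Substitution shows that the eigenfunction at the double zero is

$$f=(\cos\tau)^{\alpha/2}e^{i(\alpha+3)\tau/2}.$$

There $f_+=\nu f$ and $f_-=\nu^*f$ for some $\nu\ne0$. Equation (4) gives $D_1(\alpha/2)=2\alpha|\nu|^2$.

The Wronskian identity for two media gives

$$\partial_{m_0}D=\int\big(f_+'f_-'\,\partial_{m_0}m+f_+f_-\,\partial_{m_0}U\big)dx.$$

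At the double zero this equals $|\nu|^2I$, where

$$I=\int_{-\pi/2}^{\pi/2}e^{i(\alpha+3)\tau}\cos^{2\alpha-1}\!\tau\,\Big[(\alpha+1)^2-\frac{2\alpha^2+6\alpha+9}4\cos^2\tau-i\,\frac{3\alpha^2+8\alpha+3}2\cos\tau\sin\tau\Big]d\tau .$$

Let $J_n=\int_{-\pi/2}^{\pi/2}e^{i(\alpha+3)\tau}\cos^n\tau\,d\tau$. For $n>1$, integration by parts gives

$$n(n-1)J_{n-2}=[n^2-(\alpha+3)^2]J_n,\qquad\int_{-\pi/2}^{\pi/2} e^{i(\alpha+3)\tau}\cos^{n-1}\!\tau\,\sin\tau\,d\tau=\frac{i(\alpha+3)}nJ_n.$$

Hence

$$I=\frac{8\alpha^4+28\alpha^3+12\alpha^2-27\alpha-16}{4\alpha(2\alpha+1)}\,J_{2\alpha+1}.$$

For $\alpha=1$, we have $J_3=4/35$ and $I=1/21$. For $\alpha=\frac12$, we have $J_2=16\sqrt2/231$ and $I=-\frac{45}8J_2<0$.

Combining these expansions,

$$E_\mu=-C_0t^2+|\nu|^2\Delta+O(|t|^3+\delta|t|+\delta^2),\qquad\Delta=Im_0+2\alpha\mu^{-1/2}.$$

If $\delta$ is small and $|\Delta|$ is at least a fixed multiple of $\delta$, the two nearby zeros are

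$$t=\pm|\nu|(\Delta/C_0)^{1/2}+O(\delta).$$

They are nonreal for $\Delta<0$. For $\Delta>0$ they have distinct real parts, so conjugation symmetry makes both real. The zero near $s$ stays real.

The same expansion with $\mu^{-1/2}$ replaced by $0$ describes $D$. The linear phase is therefore broken for small $m_0$ with $Im_0<0$, which covers both cases in (c).

- For $\alpha=\frac12$ and $\mu\le\mu_c$, we have $\mu^{-1/2}\ge\mathrm{const}\cdot\sqrt{m_0}\gg m_0$. Hence $\Delta>0$, and (18) gives the stated interval.
- For $\alpha=1$ and $m_0<0$, the right side of (18) is positive. The quantity $\Delta=m_0/21+2\mu^{-1/2}$ changes sign at $\mu=(42/m_0)^2$. ∎

**2D nonlinear modes: proof of Theorem 4.** Apply the change of variable $x\mapsto\xi$ in each coordinate. This gives (9) with the Laplacian, where $c=-\beta h^2|y|^2+O(h^4|y|^4)$ and $p$ obeys the same bound as before.

Now let $Q$ be the Townes profile. The kernels of $L_+$ and $L_-$ are spanned by $\partial_jQ$ and by $Q$, respectively. The generalized kernel of $\mathcal L_0$ consists of two translation chains of length two and one radial chain of length four [17,18]. The contraction argument and Eqs. (10)–(13) carry over unchanged. They give the family, with $P=m(0)\|\Phi\|_2^2$.

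Since $\int Q^4=2\int Q^2$ in 2D, Eq. (13) shows that each translation chain contributes $m''(0)h^2+O(h^3)$ to the trace.

The radial chain is $v_0=(0,Q)$, $v_1=(a_1,0)$, $v_2=(0,b_2)$, $v_3=(a_3,0)$, where

$$L_+a_1=Q,\qquad L_-b_2=a_1,\qquad L_+a_3=b_2.$$

By adding a multiple of $(v_0,v_1)$ to $(v_2,v_3)$, we arrange that $[v_i,v_j]=0$ unless $i+j=3$. The chain then contributes

$$\frac{\langle a_1,B_+a_1\rangle+2\langle b_2,B_-Q\rangle}{\langle a_1,b_2\rangle}.\tag{19}$$

We show that this vanishes at order $h^2$. Let $B_\pm^{(2)}$ be the coefficients of $h^2$ in $B_\pm$. Put $Q_\lambda=\lambda^{1/2}Q(\lambda^{1/2}y)$ and $\Phi_{2,\lambda}=\lambda^{-1/2}\Phi_2(\lambda^{1/2}y)$. They satisfy

$$(-\nabla^2+\lambda-3Q_\lambda^2)\Phi_{2,\lambda}=-\beta|y|^2Q_\lambda^3 .$$

Let a dot denote $\partial_\lambda$ at $\lambda=1$, so that $a_1=-\dot Q$. This equation and its derivative give

$$B_-^{(2)}Q=-L_-\Phi_2,\qquad B_+^{(2)}a_1=L_+\dot\Phi_2+\Phi_2.$$

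The coefficient of $h^2$ in the numerator of (19) is therefore

$$\langle Q,\dot\Phi_2\rangle+\langle\dot Q,\Phi_2\rangle=-\langle Q,\Phi_2\rangle=-\frac\beta2\int(Q+y\cdot\nabla Q)\,|y|^2Q^3\,dy=0.$$

By (12), the eight eigenvalues near zero satisfy $\sum_j\omega_j^2=4m''(0)\mu+O(\sqrt\mu)$. If $m''(0)<0$, then

$$8\max_j|\mathrm{Im}\,\omega_j|^2\ge-\mathrm{Re}\sum_j\omega_j^2=4|m''(0)|\mu+O(\sqrt\mu),$$

which is the stated bound. ∎

## References

1. Bender, C. M. & Boettcher, S. *Phys. Rev. Lett.* **80**, 5243 (1998).
2. Musslimani, Z. H., Makris, K. G., El-Ganainy, R. & Christodoulides, D. N. *Phys. Rev. Lett.* **100**, 030402 (2008).
3. Konotop, V. V., Yang, J. & Zezyulin, D. A. *Rev. Mod. Phys.* **88**, 035002 (2016).
4. Chen, Y., Yan, Z., Mihalache, D. & Malomed, B. A. *Sci. Rep.* **7**, 1257 (2017); arXiv:1703.10466.
5. Chen, Y., Yan, Z. & Malomed, B. A. arXiv:2111.09482 (2021).
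6. Chandramouli, S., Carretero-González, R., Frantzeskakis, D. J. & Kevrekidis, P. G. arXiv:2610.36706 (2026).
7. Dohnal, T. & Siegl, P. *J. Math. Phys.* **57**, 093502 (2016).
8. Chernyavsky, A. & Pelinovsky, D. E. *Physica D* **371**, 48 (2018).
9. Lumer, Y., Plotnik, Y., Rechtsman, M. C. & Segev, M. *Phys. Rev. Lett.* **111**, 263901 (2013).
10. Nixon, S. & Yang, J. *Physica D* **331**, 48 (2016).
11. Floer, A. & Weinstein, A. *J. Funct. Anal.* **69**, 397 (1986).
12. Oh, Y.-G. *Commun. Math. Phys.* **121**, 11 (1989).
13. Sivan, Y., Fibich, G., Efremidis, N. K. & Bar-Ad, S. *Nonlinearity* **21**, 509 (2008).
14. Kaup, D. J. *Phys. Rev. A* **42**, 5689 (1990).
15. Pelinovsky, D. E., Kivshar, Y. S. & Afanasjev, V. V. *Physica D* **116**, 121 (1998).
16. Kapitula, T. & Sandstede, B. *Physica D* **124**, 58 (1998).
17. Weinstein, M. I. *SIAM J. Math. Anal.* **16**, 472 (1985).
18. Kwong, M. K. *Arch. Ration. Mech. Anal.* **105**, 243 (1989).
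19. Deift, P. & Trubowitz, E. *Commun. Pure Appl. Math.* **32**, 121 (1979).
20. Lévai, G., Cannata, F. & Ventura, A. *J. Phys. A* **34**, 839 (2001).
21. Ahmed, Z., Ghosh, D., Nathan, J. A. & Parkar, G. arXiv:1503.02426 (2015).
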